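\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Bor}{\operatorname{Bor}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pr}{\noindent{\em Proof.}\ }{\hfill$\diamondsuit$\medskip}
\newenvironment{rem}{\medskip\refstepcounter{thm}\noindent
{\bf Remark \thethm}\ }{\hfill$\diamondsuit$\medskip}
\newcommand{\sect}[1]{\bigskip\pagebreak[2]\refstepcounter{section}
\begin{center}\textsc{\thesection. #1}\end{center}\nopagebreak}

\title{On countably determined measures\\ on Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
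\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification}:
Primary 28C15, 46A50; Secondary 26A21, 54C35.}
\footnotetext{{\em Key words and phrases:} Radon measure, countably determined
measure, Maharam type, Rosenthal compact, Fubini's theorem.}

\begin{abstract}
Marciszewski and Plebanek proved that Radon measures on pointwise compact sets
of functions with countably many discontinuities on a Borel set are countably
determined. We obtain their theorem from a single application of Fubini's
theorem. Independently of this, we give a short proof of their theorem on
measures of countable type. That argument also leads to a positive answer to a
question of Pol: all Radon measures on Rosenthal compacta are countably
determined.
\end{abstract}

\sect{Introduction}

Let $K$ be a compact Hausdorff space and let $P(K)$ be the set of its Radon
probability measures. Given $\mu\in P(K)$, a family $\cF$ of closed sets
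{\em approximates} an open set $H\sub K$ if
\[\mu(H)=\sup\{\mu(F): F\in\cF,\ F\sub H\}.\]
The measure $\mu$ is {\em countably determined} if one countable family
approximates all open sets. Such a measure is of {\em countable type}, that is,
$L_1(\mu)$ is separable; the converse fails in general.

In what follows $X$ is a separable metrizable space and subsets of $\R^X$ carry
the pointwise topology. We write $B_1(X)$ for the set of pointwise limits of
sequences of continuous real functions on $X$, and $CD(X)$ for the set of real
functions on $X$ with at most countably many points of discontinuity.
{\em Rosenthal compacta} are the spaces homeomorphic to compact subsets of
$B_1(X)$ with $X$ Polish.

Pol \cite{Po82} asked whether all Radon measures on Rosenthal compacta are
countably determined; see also Mercourakis \cite{Me96}. Marciszewski and
Plebanek \cite[Section 4]{MP12} proved the following two theorems. The first is
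their main result, a partial answer to this question.

\begin{itemize}
\item[(1)] If $X$ is a Borel subset of a Polish space, $K\sub CD(X)$ is compact
and $\mu\in P(K)$, then for all but countably many $x\in X$, almost every
$g\in K$ is continuous at $x$; moreover, $\mu$ is countably determined.
\item[(2)] If $K\sub\R^X$ is compact and the restriction of each $g\in K$ to each
nonempty closed subset of $X$ has a point of continuity, then every
$\mu\in P(K)$ is of countable type.
\end{itemize}

The proof of (1) in \cite{MP12} reduces the problem to $X=2^\omega$ by an
embedding theorem of Marciszewski and Pol. It then applies a caliber theorem for
measures, which rests on an uncountable combinatorial argument about $ccc$
families of finite sets. We know of no other proof in the literature.

For Rosenthal compacta, (2) was announced by Bourgain (see the account in
\cite{MP12}) and proved by Todor\v{c}evi\'c \cite{To99} using forcing. The proof
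in \cite{MP12} needs Maharam's theorem and a result of Fremlin and Plebanek on
independent families. Later Plebanek and Sobota \cite{PS15} showed, again using
Maharam's theorem, that measures on $K$ are of countable type whenever
$P(K\times K)$ is countably tight. This covers Rosenthal compacta by theorems of
Godefroy \cite{Go80} and of Bourgain, Fremlin and Talagrand \cite{BFT}.

Our main purpose is to show that (1) needs neither the embedding theorem nor any
combinatorics. The relation `$g$ is discontinuous at $x$' is measurable for the
product $\sigma$-algebra of $K\times X$, so Fubini's theorem applies to it. The
complete proof consists of section 2 and Theorem \ref{main}.

The remaining sections are not used in that proof. In section 4 we derive (2)
from the Borel--Cantelli lemma and the oscillation rank. In section 5 we build
on this to answer Pol's question. The question is listed as open in
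\cite{PS15}, and we have not found a later solution.

Besides textbook measure theory and topology, we use three classical facts about
a Polish space $Z$; see Kechris \cite[13.6, 24.14, 13.1--13.3]{Ke95}.

\begin{itemize}
\item[(a)] Every uncountable Borel subset of $Z$ contains a copy of $2^\omega$,
and so carries a Borel probability measure vanishing on points.
\item[(b)] The restriction of any $g\in B_1(Z)$ to a nonempty closed set has a
point of continuity.
\item[(c)] Any countably many Borel subsets of $Z$ are open in some finer Polish
topology.
\end{itemize}

Only (a) is needed for (1), and none of them for (2).

\sect{Two lemmas on spaces of functions}

Fix a countable base $\cU$ of $X$. For a compact $K\sub\R^X$, any $E\sub X$ and a
closed $I\sub\R$, the set
\[A(E,I)=\{g\in K: g[E]\sub I\}\]
is closed in $K$. These sets, and the following routine reduction, are used in
the same way in \cite[Section 2]{MP12}.

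\begin{lem}\label{subbase}
Let $\mu\in P(K)$. If a countable family $\cF$ of closed sets approximates every
member of a subbase of $K$, then $\mu$ is countably determined.
\end{lem}

\begin{pr}
We may assume that $\cF$ is closed under finite unions and intersections. Then
the open sets approximated by $\cF$ are closed under these operations too. Hence,
if $C$ is a compact subset of an open set $H$, some open set $H'$ with
$C\sub H'\sub H$ is approximated by $\cF$. Since $\mu$ is Radon, $\cF$
approximates $H$.
\end{pr}

\begin{lem}\label{product}
For $K\sub\R^X$, the set
\[D=\{(g,x)\in K\times X: g\mbox{ is discontinuous at }x\}\]
belongs to the product $\sigma$-algebra $\Bor(K)\otimes\Bor(X)$.
\end{lem}

\begin{pr}
By the definition of continuity,
\[(K\times X)\sm D=\bigcap_{n\ge1}\ \bigcup_{U\in\cU}
\{g\in K:\diam g[U]\le 1/n\}\times U.\]
The first factor of each rectangle is closed in $K$, being the intersection of the
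sets $\{g:|g(y)-g(z)|\le1/n\}$ over $y,z\in U$.
\end{pr}

\sect{Functions with countably many discontinuities}

We can now prove (1), which is Theorem 4.2 of \cite{MP12}.

\begin{thm}\label{main}
Let $X$ be a Borel subset of a Polish space, let $K\sub CD(X)$ be compact and let
$\mu\in P(K)$. Then the set
\[N=\{x\in X:\mu\{g\in K: g\mbox{ is discontinuous at }x\}>0\}\]
is countable, and $\mu$ is countably determined.
\end{thm}

\begin{pr}
Let $D^x\sub K$ and $D_g\sub X$ be the sections of the set $D$ from Lemma
\ref{product}. By that lemma the function $x\mapsto\mu(D^x)$ is Borel, so $N$ is
a Borel set. If $N$ is uncountable then by (a) there is a Borel probability
measure $\nu$ on $X$ which vanishes on points and has $\nu(N)=1$. Every $D_g$ is
countable, so Fubini's theorem gives
\[0<\int_X\mu(D^x)\,d\nu(x)=\int_K\nu(D_g)\,d\mu(g)=0.\]
Thus $N$ is countable.

Now consider the countably many sets $A(E,I)$, where $E\in\cU$ or $E=\{x\}$ with
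$x\in N$, and $I$ is a closed interval with rational endpoints. Take a subbasic
set $H=\{g\in K:g(x)\in J\}$, where $x\in X$ and $J$ is an open interval. Those
$A(E,I)$ with $x\in E$ and $I\sub J$ are contained in $H$. If $x\in N$, they
cover $H$. If $x\notin N$, they cover all $g\in H$ that are continuous at $x$,
which is almost all of $H$. So the finite unions of our sets approximate $H$, and
Lemma \ref{subbase} applies.
\end{pr}

\begin{rem}
In probabilistic terms, $N$ is the set of fixed discontinuities of the process
$(g(x))_{x\in X}$. Applying Fubini's theorem to the graph of a random set is a
classical device, see Robbins \cite{Ro44}; what makes it available here is Lemma
\ref{product}. The proof works unchanged for analytic $X$, since uncountable
analytic sets also contain copies of $2^\omega$ \cite[29.1]{Ke95}.
\end{rem}

\sect{Measures of countable type}

In this section $X$ is any separable metrizable space, $\mu\in P(K)$, and
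$K\sub\R^X$ is a compact set satisfying the hypothesis of (2):

\begin{itemize}
\item[$(*)$] $g_{|F}$ has a point of continuity whenever $g\in K$ and $F\sub X$
is closed and nonempty.
\end{itemize}

Define $e_x\in C(K)$ by $e_x(g)=g(x)$. Convergence in measure of these functions
is described by the pseudometric
\[\rho(x,y)=\int_K\min(1,|g(x)-g(y)|)\,d\mu(g).\]

The next lemma is a form of Bourgain's result, reported in \cite{MP12}, that
$x\mapsto e_x\in L_1(\mu)$ is of the first Baire class when $X$ is Polish. We have
not seen his unpublished proof. Ours uses the derivation that defines the
oscillation rank, see Kechris and Louveau \cite{KL90}. The idea of following the
rank along a rapidly converging sequence appears, without measures, in Kiss
\cite{Ki20}.

\begin{lem}\label{rank}
For every $\eps>0$ and every nonempty $Y\sub X$ there are $y\in Y$ and an open
$U\ni y$ such that $\rho(y,z)\le2\eps$ for all $z\in U\cap Y$.
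\end{lem}

\begin{pr}
Otherwise every $y\in Y$ is the limit of a sequence of points $z\in Y$ with
$\rho(y,z)>2\eps$. Starting from one point and repeatedly adding such sequences,
we get a nonempty countable $T\sub Y$ with the same property. Put
\[\Delta(s,t)=\{g\in K:|g(s)-g(t)|>\eps\}.\]
Since $\rho(s,t)\le\eps+\mu(\Delta(s,t))$, we have

\begin{itemize}
\item[$(\dagger)$] every $t\in T$ is a limit of points $s\in T$ with
$\mu(\Delta(s,t))>\eps$.
\end{itemize}

For $g\in K$ let $T_0(g)=T$. Obtain $T_{\alpha+1}(g)$ from $T_\alpha(g)$ by
removing all $U\in\cU$ such that $\diam g[U\cap T_\alpha(g)]\le\eps$, and take
intersections at limit ordinals. If $T_\alpha(g)\ne\emptyset$ then
$T_{\alpha+1}(g)\ne T_\alpha(g)$, by $(*)$ applied to the closure of
$T_\alpha(g)$ in $X$.

The sets $B_\alpha(t)=\{g\in K:t\in T_\alpha(g)\}$ are Borel for
$\alpha<\omega_1$. This follows by induction, because $T$ is countable and
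\[B_{\alpha+1}(t)=B_\alpha(t)\cap\bigcap_{t\in U\in\cU}\ \bigcup_{s,s'\in U\cap T}
\big(B_\alpha(s)\cap B_\alpha(s')\cap\Delta(s,s')\big).\]
They decrease with $\alpha$, so there is $\gamma<\omega_1$ such that
$\mu(B_\gamma(t))=\mu(B_{\gamma+1}(t))$ for all $t\in T$. Thus
$T_\gamma(g)=T_{\gamma+1}(g)$ for almost all $g$, and the Borel set
$K_0=\{g:T_\gamma(g)=\emptyset\}$ has measure one. For $g\in K_0$ and $t\in T$ let
$r(g,t)$ be the ordinal $\alpha<\gamma$ with
$t\in T_\alpha(g)\sm T_{\alpha+1}(g)$.

For $s,t\in T$ let $G(s,t)$ be the Borel set of those $g\in K_0$ for which
\[r(g,s)\le r(g,t),\quad\mbox{with strict inequality if }g\in\Delta(s,t).\]
If $g\in K_0$ and $U$ is a basic set that removes $t$ from $T_{r(g,t)}(g)$, then
$g\in G(s,t)$ for every $s\in U\cap T$. Hence $\mu(G(s,t))\to1$ as $s\to t$ in
$T$. Together with $(\dagger)$, this lets us choose $t_0,t_1,\ldots\in T$ so that
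\[\mu(G(t_{n+1},t_n))>1-2^{-n}\quad\mbox{and}\quad
\mu(\Delta(t_{n+1},t_n))>\eps.\]
By the Borel--Cantelli lemma almost every $g$ lies in $G(t_{n+1},t_n)$ for all
large $n$. The set of $g$ lying in infinitely many $\Delta(t_{n+1},t_n)$ has
measure at least $\eps$. For a function $g$ with both properties, the ordinals
$r(g,t_n)$ are eventually nonincreasing and decrease infinitely often, which is
impossible.
\end{pr}

\begin{cor}\label{cover}
For every $\eps>0$, $X$ is a countable union of Borel sets of $\rho$-diameter at
most $\eps$.
\end{cor}

\begin{pr}
Let $V$ be the union of all open sets that have such a decomposition. By the
Lindel\"of property $V$ has one too. If $Y=X\sm V\neq\emptyset$, Lemma \ref{rank}
gives an open $U$ such that $U\cap Y$ is nonempty and has $\rho$-diameter at most
$\eps$. But then $U=(U\cap Y)\cup(U\cap V)$ has such a decomposition, so
$U\sub V$, a contradiction.
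\end{pr}

\begin{thm}\label{type}
If $X$ is separable metrizable and $K\sub\R^X$ is a compact set satisfying $(*)$,
then every $\mu\in P(K)$ is of countable type.
\end{thm}

\begin{pr}
By Corollary \ref{cover} there is a countable $\rho$-dense set $X_0\sub X$. Let
$\Sigma$ be the $\sigma$-algebra generated by the functions $e_x$, $x\in X_0$.
Then $L_1(\mu_{|\Sigma})$ is a separable closed subspace of $L_1(\mu)$. Each $e_x$,
$x\in X$, is a limit in measure of $\Sigma$-measurable functions, so it is almost
everywhere equal to one. Hence the subspace contains all polynomials in the
functions $e_x$. These are dense in $C(K)$ by the Stone--Weierstrass theorem, and
$C(K)$ is dense in $L_1(\mu)$ because $\mu$ is Radon.
\end{pr}

\sect{Arbitrary Rosenthal compacta}

Given $K\sub\R^X$, reals $p<q$ and $E\sub X$, consider the open set
\[W_{p,q}(E)=\{g\in K: g(y)<p\mbox{ and }g(z)>q\mbox{ for some }y,z\in E\}.\]
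The following lemma can be read as a countable counterpart of the results on
finite bracketing numbers in van Handel \cite{vH13}. Its proof is a fusion in the
manner of Mycielski \cite{My64}. As in the proof of (2) in \cite{MP12}, the aim is
to find a function that is small on one dense subset of a closed set and large on
another.

\begin{lem}\label{bracket}
Let $X$ be Polish, let $K\sub B_1(X)$ be compact and let $\mu\in P(K)$. For all
$p<q$ and $\eps>0$, $X$ is a countable union of sets $E$ with
$\mu(W_{p,q}(E))<\eps$.
\end{lem}

\begin{pr}
Write $W=W_{p,q}$. By (b), $K$ satisfies $(*)$. Apply Corollary \ref{cover} to the
numbers $1,1/2,1/3,\ldots$ and use (c) to make all the resulting Borel sets open.
Refining the topology preserves the inclusion $K\sub B_1(X)$ and does not affect
the assertion. So we may assume that $e_y\to e_x$ in measure whenever $y\to x$.

Suppose that the assertion fails. Remove from $X$ all open sets that can be
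covered by countably many sets $E$ with $\mu(W(E))<\eps$. As in Corollary
\ref{cover}, what remains is a nonempty closed set $F$ such that
$\mu(W(U))\ge\eps$ for every nonempty relatively open $U\sub F$. From now on the
letters $U,V,O$ denote nonempty relatively open subsets of $F$.

Call $(U_0,\ldots,U_n)$ {\em linked} if there is $\eta>0$ such that
\[\mu\Big(\bigcap_{i\le n}W(O_i)\Big)\ge\eta\quad
\mbox{whenever }O_i\sub U_i\mbox{ for all }i\le n.\]
The one-term sequence $(F)$ is linked, and a linked sequence stays linked when its
terms are shrunk. Put $J_i=(-\infty,p)$ for even $i$ and $J_i=(q,\infty)$ for odd
$i$, and let
\[H(x_0,\ldots,x_n)=\{g\in K:g(x_i)\in J_i\mbox{ for all }i\le n\}.\]

\noindent{\bf Claim 1.} If $(U_0,\ldots,U_{n-1})$ is linked and $j<n$, then there
is a linked $(V_0,\ldots,V_n)$ with $V_i\sub U_i$ for $i<n$ and $V_n\sub U_j$.
\medskip

Let $\eta$ witness that the given sequence is linked. Choose $U\sub U_j$ with
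\[\mu(W(U))<\inf_{O\sub U_j}\mu(W(O))+\eta/2.\]
Put $V_j=V_n=U$, and $V_i=U_i$ for the other $i$. If $O_i\sub V_i$ for $i\le n$,
then
\[\mu(W(O_j)\sm W(O_n))\le\mu(W(U))-\mu(W(O_n))<\eta/2.\]
As $\mu(\bigcap_{i<n}W(O_i))\ge\eta$, we get
$\mu(\bigcap_{i\le n}W(O_i))\ge\eta/2$.
\medskip

\noindent{\bf Claim 2.} If $(U_0,\ldots,U_n)$ is linked, then there are
$V_i\sub U_i$ such that $H(y_0,\ldots,y_n)\ne\emptyset$ whenever $y_i\in V_i$ for
all $i\le n$.
\medskip

The set $\bigcap_{i\le n}W(U_i)$ has positive measure and is covered by the open
sets $H(x)$, $x\in U_0\times\cdots\times U_n$. Since $\mu$ is Radon, $\mu(H(x))>0$
for some such $x$. If $y^k\to x$ in $F^{n+1}$, then along a subsequence
$g(y^k_i)\to g(x_i)$ for all $i\le n$ and almost all $g$, in particular for some
$g\in H(x)$. This $g$ lies in $H(y^k)$ for infinitely many $k$. Hence
$H(y)\ne\emptyset$ for all $y$ in a neighborhood of $x$, which proves the claim.
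\medskip

Fix a complete metric on $F$. For $n\ge1$ choose $j(n)<n$ so that each
$i\in\omega$ equals $j(n)$ for infinitely many even $n$ and for infinitely many
odd $n$. We construct linked sequences $(U^n_0,\ldots,U^n_n)$, $n\in\omega$, such
that

\begin{itemize}
\item[(i)] $\diam U^n_i\le2^{-n}$ for $i\le n$;
\item[(ii)] $H(y_0,\ldots,y_n)\neq\emptyset$ whenever $y_i\in U^n_i$ for all
$i\le n$;
\item[(iii)] if $n\ge1$ then $\overline{U^n_i}\sub U^{n-1}_i$ for $i<n$, and
$U^n_n\sub U^{n-1}_{j(n)}$.
\end{itemize}

For $n=0$ apply Claim 2 to $(F)$ and shrink. For $n\ge1$ apply Claim 1 with
$j=j(n)$, then Claim 2, and shrink.

Let $x_i$ be the unique point of $\bigcap_{n\ge i}U^n_i$, and let $P$ be the
closure of $\{x_i:i\in\omega\}$. Both $x_n$ and $x_{j(n)}$ lie in
$U^{n-1}_{j(n)}$, so their distance is at most $2^{1-n}$. Therefore the points
with even indices are dense in $P$, and so are those with odd indices. By (ii) and
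the compactness of $K$, there is $g\in K$ with $g(x_i)\le p$ for all even $i$ and
$g(x_i)\ge q$ for all odd $i$. Then $g_{|P}$ has no point of continuity, contrary
to (b).
\end{pr}

\begin{thm}\label{pol}
Every Radon probability measure on a Rosenthal compactum is countably determined.
\end{thm}

\begin{pr}
Let $K\sub B_1(X)$ be compact, where $X$ is Polish, and let $\mu\in P(K)$. For all
rational $p<q$ and rational $\eps>0$ take a cover as in Lemma \ref{bracket}, and
let $\cE$ be the countable family of all members of these covers. Let $\cF$ consist
of the sets $A(E,[p,\infty))$ and $A(E,(-\infty,p])$, where $E\in\cE$ and $p$ is
rational.

Consider $H=\{g\in K:g(x)>a\}$, where $x\in X$ and $a\in\R$, and a rational
$\eps>0$. Choose rationals $q>p>a$ with $\mu\{g:g(x)>q\}>\mu(H)-\eps$, and then
$E\in\cE$ with $x\in E$ and $\mu(W_{p,q}(E))<\eps$. We have
\[\{g\in K:g(x)>q\}\sm W_{p,q}(E)\ \sub\ A(E,[p,\infty))\ \sub\ H,\]
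so the middle set has measure greater than $\mu(H)-2\eps$. Thus $\cF$ approximates
$H$. By symmetry it approximates the sets $\{g\in K:g(x)<a\}$, and Lemma
\ref{subbase} completes the proof.
\end{pr}

\end{document}
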